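\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tM}{\tilde M}
\newcommand{\tf}{\tilde f}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CB}{CB^r}
\newcommand{\leb}{\operatorname{leb}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Positive exponents by convexity]{A convexity proof of the genericity of positive exponents for conservative skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
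Obata and Poletti proved that, among center bunched volume preserving $C^r$ skew products with surface fibers, $r>1$, the integrated center Lyapunov exponent is positive on a $C^1$-dense and $C^r$-open set. We give a short proof that uses neither pinching nor twisting. Apart from classical hyperbolic theory, its only input is Ledrappier's invariance principle. Openness follows from weak$^*$ compactness, and density from a Helly type property of convex sets in a Hilbert ball. The argument works for fibers of any dimension at least two.
\end{abstract}

\maketitle

\section{Introduction}

Uniformly hyperbolic diffeomorphisms are well understood, but they are far from dense. Pesin \cite{Pes} showed that much of their ergodic theory survives if one only asks that the Lyapunov exponents of a smooth invariant measure be non-zero. How often this happens is a delicate matter. By the theorem of Ma\~n\'e and Bochi \cite{Boc}, a $C^1$-generic area preserving surface diffeomorphism is Anosov or has zero exponents almost everywhere. This paper concerns a class of skew products in which, with a little more regularity, positive exponents are abundant.

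Let $\pi:M\to\tM$ be a smooth fiber bundle whose base is a closed connected manifold and whose fiber is a closed connected surface $S$. Let $\leb$ be a smooth volume on $M$ of total mass one. A \emph{partially hyperbolic skew product} is a partially hyperbolic diffeomorphism $f$ of $M$ that permutes the fibers and has center bundle $E^c=\ker D\pi$. Write $Df_c=Df|E^c$. When $f$ preserves $\leb$, its \emph{integrated center exponent} is
\[
L(f)=\int_M\lambda^+\,d\leb,\qquad \lambda^+(z)=\lim_{n\to\infty}\frac1n\log\norm{Df_c^n(z)}.
\]
We give a new proof of the main theorem of Obata and Poletti \cite{OP}.

\begin{theorema}
Let $r>1$. The space of center bunched, volume preserving, partially hyperbolic $C^r$ skew products contains a $C^1$-dense and $C^r$-open set on which $L>0$.
\end{theorema}

The proof in \cite{OP} first creates positive exponents on a periodic fiber (\emph{pinching}). This rests on the theorem of Liang and Yang \cite{LY} that non-zero exponents on a set of positive volume are $C^1$-dense, and on Weinstein's neighborhood theorem. A second perturbation moves the Oseledets directions of that fiber (\emph{twisting}), and results of Poletti \cite{Pol} then exclude $su$-states. Openness comes from a theorem on limits of $u$-states over a varying base map, which was also proved in \cite{LMY}. In related work, Marin \cite{Mar} obtains $C^r$-density for accessible symplectic maps with a pinching periodic point, and Barrientos and Malicet \cite{BM} obtain it for random products under an ergodicity assumption. See \cite{MP} for a survey.

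We use none of these results. Holonomy around a stable--unstable quadrilateral in the base acts on a convex set $K$ of measures on the projective tangent bundle of one fiber. If finitely many of these loops have no common fixed point in $K$, then $L>0$ on a neighborhood of $f$. To reach this situation we view $K$ inside the unit ball of a Hilbert space and take $k$ loops that can be perturbed independently. Given any $m\in K$, a $C^1$-small and rapidly oscillating perturbation puts the fixed set of a loop at distance at least $\Delta$ from $m$. The key point is that $\Delta>0$ does not depend on $k$. By Pythagoras' theorem, at most $\Delta^{-2}$ such steps can be made before no common fixed point is left.

The criterion belongs to the circle of ideas around the invariance principle \cite{Led,BGV,AV,ASV}. Its openness by compactness is analogous to that for random products in \cite{OP,BM}. Perturbing holonomies along heteroclinic orbits of many periodic points is an idea of Viana \cite{Via}. The convexity lemma is a form of the dimension-free colorful Helly theorem of Adiprasito, B\'ar\'any, Mustafa and Terpai \cite{ABMT}. What is new here is its use, together with oscillating perturbations, in place of pinching and twisting.

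Theorem A is proved in Sections \ref{s.prelim}--\ref{s.proof}. Section \ref{s.further} extends it to fibers of higher dimension, a problem raised in \cite{OP}, and gives a version over hyperbolic homeomorphisms. The companion results of \cite{OP} on random products and on elliptic fibers are not reproved.

\section{Preliminaries and precise statements}\label{s.prelim}

\subsection{Measures on the fibers}
Put $S_x=\pi^{-1}(x)$ and $\tmu=\pi_*\leb$. Then $\leb=\int\mu_x\,d\tmu(x)$, where $\mu_x$ is a smooth area of total mass one on $S_x$ that depends smoothly on $x$.

Let $X_x$ be the projective tangent bundle of $S_x$, and let $K_x$ be the convex set of probability measures on $X_x$ that project to $\mu_x$. We identify $m\in K_x$ with its family of conditional measures $(m_z)_{z\in S_x}$, where $m_z$ is a probability on the circle $\mathbb P(E^c_z)$.

A \emph{bundle map} $T:X_x\to X_y$ consists of a homeomorphism $h:S_x\to S_y$ with $h_*\mu_x=\mu_y$ and a continuous family of linear isomorphisms $T_z:E^c_z\to E^c_{h(z)}$. It sends $K_x$ affinely onto $K_y$ by $(Tm)_{h(z)}=(T_z)_*m_z$. An area preserving diffeomorphism between fibers defines a bundle map through its derivative, and we denote both by the same letter.

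\subsection{Partial hyperbolicity and restatement of Theorem A}
Write $\mathbf m(A)=\norm{A^{-1}}^{-1}$. A diffeomorphism $f$ is \emph{partially hyperbolic} if there are an invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into non-trivial continuous bundles and a Riemannian metric such that, at every point,
\[
\norm{Df|E^s}<\min\{1,\mathbf m(Df_c)\},\qquad \max\{1,\norm{Df_c}\}<\mathbf m(Df|E^u).
\]
It is \emph{$\alpha$-center bunched} if moreover, at every point,
\[
\norm{Df|E^s}^\alpha<\frac{\mathbf m(Df_c)}{\norm{Df_c}},\qquad \frac{\norm{Df_c}}{\mathbf m(Df_c)}<\mathbf m(Df|E^u)^\alpha .
\]
Fix $r>1$ and put $\alpha=\min\{r-1,1\}$. Let $\CB$ be the set of volume preserving, $\alpha$-center bunched, partially hyperbolic $C^r$ skew products. By the cone criterion, $\CB$ is $C^1$-open among the volume preserving $C^r$ diffeomorphisms that permute the fibers. We prove the following precise statement.

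\begin{theorema}
The $C^r$-interior of $\{f\in\CB: L(f)>0\}$ in $\CB$ is $C^1$-dense in $\CB$.
\end{theorema}

\subsection{The base dynamics}
Each $f\in\CB$ covers a $C^r$ diffeomorphism $\tf$ of $\tM$ that preserves $\tmu$. We have $f_*\mu_x=\mu_{\tf(x)}$ for almost every $x$, and so for every $x$ by continuity. Hence the center exponents add up to zero. In particular $L(f)\geq0$, with equality only if they all vanish almost everywhere.

The map $D\pi$ sends $E^s_z\oplus E^u_z$ isomorphically onto $T_{\pi(z)}\tM$, with uniform bounds. Thus $D\pi(E^s_z)$ is exponentially contracted in the future and expanded in the past, and the reverse holds for $D\pi(E^u_z)$. These properties determine the two subspaces, so they depend only on $\pi(z)$, and $\tf$ is Anosov. The projection of a strong stable leaf $W^{ss}(z)$ of $f$ to the stable leaf $W^s(\pi(z))$ of $\tf$ is a covering of a simply connected manifold, hence a diffeomorphism. The same holds for unstable leaves.

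We use three classical facts about volume preserving Anosov diffeomorphisms of class $C^r$, $r>1$; see \cite{HPS,KH,BP}.
\begin{enumerate}
\item[(F1)] There is $\delta>0$ such that $W^s_\loc(x)\cap W^u_\loc(y)$ is a single point $[x,y]$ whenever $d(x,y)<\delta$. The same $\delta$ works on a $C^1$-neighborhood of $\tf$, and $[x,y]$ is continuous in $(\tf,x,y)$.
\item[(F2)] If $\tmu(Z)=1$, then $[x,y]\in Z$ for $\tmu\times\tmu$-almost every pair with $d(x,y)<\delta$. This is the absolute continuity of the two foliations.
\item[(F3)] Periodic points are dense.
\end{enumerate}

\section{Holonomies and the invariance principle}\label{s.hol}

\subsection{Holonomies}
We recall the usual construction (compare \cite{BGV,ASV}). Parallel transport along short geodesics, for fixed smooth connections, gives diffeomorphisms $\iota:S_x\to S_y$ for nearby $x,y$ and linear isomorphisms $I:E^c_z\to E^c_w$ for nearby $z,w$. They depend smoothly on the two points, reduce to the identity when the points coincide, and do not depend on $f$.

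\begin{lemma}\label{l.hol}
Let $f\in\CB$ and $y\in W^s(x)$. For $z\in S_x$, let $w=h(z)$ be the point of $W^{ss}(z)$ in $S_y$. Then
\begin{equation}\label{e.hol}
h(z)=\lim_{n\to\infty}f^{-n}\circ\iota\circ f^n(z),\qquad
H_{z,w}:=\lim_{n\to\infty}Df^n_c(w)^{-1}\,I\,Df_c^n(z)
\end{equation}
define a bundle map $\cH^s_{x,y}:X_x\to X_y$. On each strong stable leaf,
\begin{equation}\label{e.equiv}
H_{w,w'}H_{z,w}=H_{z,w'},\qquad H_{f(z),f(w)}Df_c(z)=Df_c(w)H_{z,w}.
\end{equation}
For $y\in W^s_\loc(x)$, the point $\cH^s_{x,y}(\xi)$ is jointly continuous in $(f,x,y,\xi)$, where $f$ varies in the $C^r$ topology.
\end{lemma}

\begin{proof}
The inequalities defining $\CB$ are strict. So there are $\theta<1$, $\eta>0$ and positive continuous functions $a,b,c$ on $M$, with $a<\theta$, $a<\theta b$ and $a^\alpha c<\theta b$, such that
\[
\norm{Df|E^s_{z'}}\leq a(z),\qquad b(z)\leq \mathbf m(Df_c(z'))\leq\norm{Df_c(z')}\leq c(z)
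\]
whenever $d(z,z')<\eta$. The same data work on a $C^1$-neighborhood of $f$. Write $z_n=f^n(z)$, $w_n=f^n(w)$, $a_n=a(z_n)$, and so on. After some iterates, whose number is uniformly bounded if $y\in W^s_\loc(x)$, we may assume that $z$ and $w$ are $\eta/2$-close along their leaf. Then $d(z_n,w_n)\leq a_0\cdots a_{n-1}\,\eta/2$.

Join $\iota(z_n)$ to $w_n$, inside their fiber, by a path of length at most $Ca_0\cdots a_{n-1}$. Pull it back to the fiber of $w_j$, for $j=n-1,\dots,0$. By induction its length there is at most
\[
C\,\frac{a_0\cdots a_{n-1}}{b_j\cdots b_{n-1}}\leq C\theta^n ;
\]
for large $n$ this bound keeps the path within $\eta$ of the orbit of $z$, as the induction requires. The case $j=0$ gives the first limit. The maps $f^{-n}\circ\iota\circ f^n$ distort area by factors that tend uniformly to $1$, so $h_*\mu_x=\mu_y$.

Two consecutive terms of the second sequence differ by
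\[
Df_c^{n+1}(w)^{-1}\big(I\,Df_c(z_n)-Df_c(w_n)\,I\big)Df_c^n(z).
\]
Since $Df_c$ is $\alpha$-H\"older, this has norm at most $C\prod_{j<n}a_j^\alpha c_j/b_j\leq C\theta^n$. So the limit exists. The same estimate shows that the limit is unchanged if $I$ is modified by $O(a_0\cdots a_{n-1})$, which gives the first identity in \eqref{e.equiv}. In particular $H_{z,w}$ is invertible. The second identity is immediate. Both limits are uniform for $y\in W^s_\loc(x)$ and for maps $C^r$-close to $f$, which gives the continuity.
\end{proof}

The lemma applied to $f^{-1}$ defines the unstable holonomies $\cH^u_{x,y}$. By \eqref{e.hol}, $\cH^s_{x,y}$ depends only on the restriction of $f$ to the fibers over $\tf^n(x)$ and $\tf^n(y)$ with $n\geq0$. Likewise $\cH^u_{x,y}$ depends only on its restriction to those with $n<0$.

\subsection{The invariance principle}
The following theorem is purely measure theoretic.

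\begin{theorem}[Ledrappier \cite{Led}; see also {\cite[Theorem B]{AV}}]\label{t.led}
Let $T$ be an invertible measure preserving transformation of a standard probability space $\Omega$, and let $A:\Omega\to GL(n,\R)$ be measurable, with $A$ and $A^{-1}$ bounded. Assume that the largest and smallest Lyapunov exponents of $A$ coincide almost everywhere. Let $\cB$ be a $\sigma$-algebra such that $A$ is $\cB$-measurable, $T^{-1}\cB\subset\cB$, and the $T^j\cB$, $j\geq0$, generate all measurable sets modulo null sets. Then every measurable family $(\nu_z)$ of probabilities on $\mathbb P(\R^n)$ with $A(z)_*\nu_z=\nu_{T(z)}$ almost everywhere is $\cB$-measurable modulo null sets.
\end{theorem}

Its translation into holonomy invariance is well known \cite{BGV,AV,ASV}. We include it because $f$ need not be $C^2$ or ergodic.

\begin{proposition}\label{p.ip}
Let $f\in\CB$ with $L(f)=0$. There are a set $Z\subset\tM$ with $\tmu(Z)=1$ and measures $m^x\in K_x$, $x\in Z$, such that $\cH^*_{x,y}m^x=m^y$ whenever $*\in\{s,u\}$, $x,y\in Z$ and $y\in W^*(x)$.
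\end{proposition}

\begin{proof}
By the Krylov--Bogolyubov argument, the action of $Df_c$ on $\mathbb P(E^c)$ has an invariant probability that projects to $\leb$. Its conditional measures satisfy $Df_c(z)_*m_z=m_{f(z)}$ almost everywhere. We claim that
\begin{equation}\label{e.sinv}
(H_{z,w})_*m_z=m_w
\end{equation}
for all $z,w$ in a set $M'$ of full measure with $w\in W^{ss}(z)$. This suffices. Indeed, let $m^x=(m_z)_{z\in S_x}$. As $h$ preserves area, \eqref{e.sinv} gives $\cH^s_{x,y}m^x=m^y$ whenever $\mu_x(M')=\mu_y(M')=1$. The unstable case follows by applying the claim to $f^{-1}$ and the same family $(m_z)$.

Cover $\tM$ by finitely many small balls $B(o_i,s_i)$ such that
\[
\sum_{n\geq1}\tmu\{x:|d(x,o_i)-s_i|\leq n^{-2}\}<\infty .
\]
This holds for almost every radius, since the integral of the sum over $s_i$ is finite. Let $o(x)$ be the center of the first ball that contains $x$. For $z\in S_x$, let $\rho(z)$ be the point of $W^{ss}(z)$ over $[x,o(x)]$. By the Borel--Cantelli lemma, for almost every $x$ and all large $n$, the function $o$ is constant on $B(\tf^n(x),n^{-2})$. Stable leaves contract exponentially, so for almost every $z$ and every $w\in W^{ss}(z)$,
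\begin{equation}\label{e.rho}
\rho(f^n(z))=\rho(f^n(w))\quad\text{for all large }n.
\end{equation}

Let $\cB$ be the $\sigma$-algebra generated by the maps $\rho\circ f^n$, $n\geq0$. Then $f^{-1}\cB\subset\cB$, and the $f^j\cB$ generate because $z=\lim_j f^j(\rho(f^{-j}(z)))$. Take a Borel orthonormal frame $e_0(z):\R^2\to E^c_z$ and set $e(z)=H_{\rho(z),z}\,e_0(\rho(z))$. This frame is bounded and has bounded inverse. By \eqref{e.equiv}, the matrix of $Df_c(z)$ in the frame $e$ is
\[
A(z)=e_0(\rho(f(z)))^{-1}\,H_{f(\rho(z)),\,\rho(f(z))}\,Df_c(\rho(z))\,e_0(\rho(z)),
\]
which is $\cB$-measurable. Its exponents vanish. By Theorem \ref{t.led}, on a set of full measure, $\nu_z=(e(z)^{-1})_*m_z$ is a function of the sequence $(\rho(f^n(z)))_{n\geq0}$.

Let $M'$ be an invariant set of full measure on which this fact, \eqref{e.rho} and the invariance of $(m_z)$ all hold. Let $z,w\in M'$ lie on the same strong stable leaf, and write $z_n=f^n(z)$, $w_n=f^n(w)$. For large $n$, \eqref{e.rho} gives $\nu_{z_n}=\nu_{w_n}$ and $e(w_n)=H_{z_n,w_n}e(z_n)$. So \eqref{e.sinv} holds for $z_n,w_n$, and by \eqref{e.equiv} it holds for $z,w$.
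\end{proof}

\subsection{A criterion for positive exponents}
For $d(x,y)<\delta$, define the \emph{loop}
\[
\gamma^f_{x,y}=\cH^u_{[y,x],x}\circ\cH^s_{y,[y,x]}\circ\cH^u_{[x,y],y}\circ\cH^s_{x,[x,y]}:X_x\to X_x .
\]

\begin{proposition}\label{p.crit}
Let $f\in\CB$, and let $x,y_1,\dots,y_k\in\tM$ with $d(x,y_i)<\delta$. If the loops $\gamma^f_{x,y_i}$ have no common fixed point in $K_x$, then $L>0$ on a $C^r$-neighborhood of $f$ in $\CB$.
\end{proposition}

\begin{proof}
Otherwise there are $f_j\to f$ with $L(f_j)=0$. Let $Z_j$ be the set given by Proposition \ref{p.ip} for $f_j$. By (F2) and Fubini's theorem, there are points $x^j\to x$ and $y_i^j\to y_i$ such that the four corners of each loop $\gamma^{f_j}_{x^j,y^j_i}$ lie in $Z_j$. For each $j$, these $k$ loops therefore fix a common measure in $K_{x^j}$. Take a weak$^*$ accumulation point of these measures on the compact space $\mathbb P(E^c)$. It belongs to $K_x$. By the joint continuity in (F1) and Lemma \ref{l.hol}, it is fixed by every $\gamma^f_{x,y_i}$, a contradiction.
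\end{proof}

\section{The proof of Theorem A}\label{s.proof}

Fix $f\in\CB$ and a periodic point $p$ of $\tf$. Near a point of $S_p$, take coordinates $(x,t)$, $t\in\R^2$, with $\pi(x,t)=x$, and write $\mu_x=\varrho(x,t)\,dt$. Replace $t_1$ by $\int_0^{t_1}\varrho(x,s,t_2)\,ds$ and rescale. This gives a chart containing $\overline U\times Q$, where $U$ is an open neighborhood of $p$ and $Q=[0,1]^2$, in which $\mu_x=\kappa\,dt$ for a constant $\kappa>0$. From now on, angles in $E^c$ are measured in a fixed metric that is Euclidean on $U\times Q$.

\subsection{Convexity}
Let $E$ be a Euclidean plane. Let $J$ be the random arc of the circle $\mathbb P(E)$ that runs, in the positive direction, from the first to the second of two independent uniform points. Its law $dJ$ does not depend on the orientation. For a signed measure $\nu$ on $\mathbb P(E)$, and for a family $m=(m_z)_{z\in S_x}$ of such measures, put
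\[
\norm{\nu}^2=\int\nu(J)^2\,dJ,\qquad \norm{m}^2=\int\norm{m_z}^2\,d\mu_x(z).
\]
These are $L^2$ norms. By dominated convergence, weak$^*$ convergence of probabilities on $\mathbb P(E)$ implies convergence in norm, so these probabilities form a compact set. It follows, by passing to almost everywhere convergent subsequences, that \emph{$K_x$ is a closed convex subset of the unit ball of a Hilbert space}.

A linear map $A$ with $\norm{A}\norm{A^{-1}}\leq D$ acts on the circle with derivative at most $D$. Changing variables in the two endpoints of $J$ gives $\norm{A_*\nu}\leq D\norm{\nu}$. Consequently, \emph{a bundle map $T$ with $\norm{T_z}\norm{T_z^{-1}}\leq D$ for all $z$ is $D$-Lipschitz from $K_x$ to $K_y$, and so is its inverse}. In particular, for $T:X_x\to X_x$, the set $\Fix(T)\subset K_x$ of fixed points is closed and convex.

The next lemma is a form of \cite[Theorem 4.2]{ABMT}. The empty set is at infinite distance from every point.

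\begin{lemma}\label{l.helly}
Let $K$ be a non-empty closed convex subset of the unit ball of a Hilbert space, let $\Delta>0$, and let $k>\Delta^{-2}$. Let $\cF_1,\dots,\cF_k$ be families of closed convex subsets of $K$. Suppose that for every $i$ and every $m\in K$, some member of $\cF_i$ is at distance at least $\Delta$ from $m$. Then there are $F_i\in\cF_i$ with $F_1\cap\dots\cap F_k=\emptyset$.
\end{lemma}

\begin{proof}
Suppose not. Put $C_0=K$. Given $C_{i-1}$, let $m_{i-1}$ be its point of least norm, choose $F_i\in\cF_i$ at distance at least $\Delta$ from $m_{i-1}$, and put $C_i=C_{i-1}\cap F_i\neq\emptyset$. Since $m_i$ lies in the convex set $C_{i-1}$, we have $\langle m_i-m_{i-1},m_{i-1}\rangle\geq0$. Therefore
\[
\norm{m_i}^2\geq\norm{m_{i-1}}^2+\norm{m_i-m_{i-1}}^2\geq\norm{m_{i-1}}^2+\Delta^2 .
\]
Hence $1\geq\norm{m_k}^2\geq k\Delta^2$, a contradiction.
\end{proof}

\subsection{Oscillating perturbations}
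Choose two interior points $v\neq v'$ of $Q$. Let $u$ be a smooth function, supported in the interior of $Q$, equal to $(t_2-v_2)^2/2$ near $v$ and to $-(t_1-v'_1)^2/2$ near $v'$. Extend it $\mathbb Z^2$-periodically, and let $\psi^s$ be the flow of the divergence free field $Y=(\partial_2u,-\partial_1u)$. This flow fixes $v$ and $v'$, and
\begin{equation}\label{e.shear}
D\psi^s(v)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad D\psi^s(v')=\begin{pmatrix}1&0\\s&1\end{pmatrix}.
\end{equation}
For an integer $N\geq1$, put $\psi^s_N(t)=N^{-1}\psi^s(Nt)$ on $Q$. This map preserves each of the $N^2$ grid squares of side $1/N$ and is the identity near their boundaries. Extended by the identity, it is an area preserving diffeomorphism of $S_x$ for every $x\in U$.

We have $D\psi^s_N(t)=D\psi^s(Nt)$, and the local holonomies of $f$ are continuous on a compact set. So we can fix $D\geq1$ such that all $\psi^s_N$ with $0\leq s\leq1$, all holonomies of $f$ along local stable or unstable manifolds, and all their inverses, are $D$-Lipschitz on the sets $K_x$.

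\begin{lemma}\label{l.osc}
For every $\varepsilon\in(0,1]$ there is $c>0$ with the following property. If $x\in U$ and $m\in K_x$, then $\norm{\psi_N^\varepsilon m-m}\geq c$ for all large $N$.
\end{lemma}

\begin{proof}
For a probability $\nu$ on $\mathbb P(\R^2)$, let
\[
G(\nu)=\int_Q\norm{D\psi^\varepsilon(t)_*\nu-\nu}^2\,dt .
\]
If $G(\nu)=0$, then by continuity $\nu$ is invariant under both shears in \eqref{e.shear}, with $s=\varepsilon$. By Poincar\'e recurrence, the only invariant probability of such a shear is the Dirac mass at its fixed line. The two fixed lines differ, so $G>0$. As $G$ is continuous on a compact set, we can define $c>0$ by $4c^2=\kappa\min G$.

Let $m^N$ be obtained from $m$ by replacing $m_t$, on each grid square, by its average over that square. Then $m^N\to m$ in norm, as for any $L^2$ function. A square on which $m^N$ equals $\nu$ contributes exactly $\kappa N^{-2}G(\nu)$ to $\norm{\psi^\varepsilon_Nm^N-m^N}^2$. Summing over the squares gives $\norm{\psi^\varepsilon_Nm^N-m^N}\geq2c$, and so
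\[
\norm{\psi^\varepsilon_Nm-m}\geq 2c-(D+1)\norm{m-m^N}\geq c
\]
for large $N$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem A]
Fix a small $\varepsilon>0$. Let $c$ be given by Lemma \ref{l.osc}, put $\Delta=c/(4D^3)$, and fix an integer $k>\Delta^{-2}$.

\smallskip\noindent\emph{Step 1: $k$ independent loops.}
By (F3), choose periodic points $q_1,\dots,q_k$ such that $p,q_1,\dots,q_k$ have distinct orbits, $d(p,q_i)<\delta$, and $x_i:=[p,q_i]\in U$. Put $y_i=[q_i,p]$. The orbit of $x_i$ goes from the orbit of $q_i$ to that of $p$, and the orbit of $y_i$ goes the other way. So these $2k$ orbits are distinct and non-periodic, and they accumulate only on the orbits of $p$ and the $q_i$. Hence there are disjoint open sets $U_i\subset U$ such that $U_i$ meets the union of the orbits of all the points $p,q_j,x_j,y_j$ exactly in $x_i$. Choose smooth functions $\beta_i:\tM\to[0,1]$, supported in $U_i$, with $\beta_i(x_i)=1$.

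Call $\varphi_i:S_{x_i}\to S_{x_i}$ \emph{admissible} if it is the identity, or if it is $\psi^\varepsilon_{N}$ for some $N\geq\sup\norm{D\beta_i}$. Given admissible $\varphi_1,\dots,\varphi_k$, define a diffeomorphism $\Phi$ of $M$ as follows. For each $i$ with $\varphi_i=\psi^\varepsilon_{N}$, set
\[
\Phi(x,t)=\big(x,\psi_{N}^{\varepsilon\beta_i(x)}(t)\big)\quad\text{on }U_i\times Q .
\]
Elsewhere let $\Phi$ be the identity. Then $\Phi$ is smooth, preserves every fiber, and preserves $\leb$. In the chart, $\Phi-\id$ and its $t$-derivative are $O(\varepsilon)$, and its $x$-derivative is at most $\varepsilon N^{-1}\sup\norm{D\beta_i}\sup\norm{Y}=O(\varepsilon)$. The constants do not depend on $k$, $\beta_i$ or $N$. So, if $\varepsilon$ was chosen small enough, $g=f\circ\Phi^{-1}$ belongs to $\CB$ and is as $C^1$-close to $f$ as we wish, for all admissible choices.

The maps $f$ and $g$ have the same base map. They agree on all fibers over the orbits of the points $p,q_j,x_j,y_j$, except that $g=f\circ\varphi_i^{-1}$ on $S_{x_i}$. By \eqref{e.hol}, the stable holonomy of $g$ from $p$ to $x_i$ is that of $f$ followed by $\varphi_i$, and the other three holonomies of the $i$-th loop are unchanged. Thus
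\[
\gamma^g_{p,q_i}=A_i\,\varphi_i\,B_i,\qquad A_i=\cH^u_{y_i,p}\,\cH^s_{q_i,y_i}\,\cH^u_{x_i,q_i},\qquad B_i=\cH^s_{p,x_i},
\]
where $A_i$ and $B_i$ are formed with the holonomies of $f$.

\smallskip\noindent\emph{Step 2: no common fixed point.}
Let $\cF_i$ be the family of the sets $\Fix(A_i\varphi B_i)\subset K_p$, with $\varphi$ admissible. Let $m\in K_p$. By Lemma \ref{l.osc}, there is an admissible $\psi^\varepsilon_N$ with $\norm{\psi^\varepsilon_NB_im-B_im}\geq c$. So at least one $\varphi\in\{\id,\psi^\varepsilon_N\}$ satisfies
\[
\norm{\varphi B_im-A_i^{-1}m}\geq c/2 .
\]
The map $\varphi B_i-A_i^{-1}$ is $2D^3$-Lipschitz on $K_p$ and vanishes on $\Fix(A_i\varphi B_i)$. This set is therefore at distance at least $c/(4D^3)=\Delta$ from $m$.

By Lemma \ref{l.helly}, there are admissible $\varphi_1,\dots,\varphi_k$ for which the loops $\gamma^g_{p,q_i}$ have no common fixed point in $K_p$. By Proposition \ref{p.crit}, $L>0$ on a $C^r$-neighborhood of $g$.
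\end{proof}

\section{Further applications and questions}\label{s.further}

\subsection{Higher dimension}
\begin{theorem}
Theorem A holds when the fiber $S$ has any dimension $n\geq2$.
\end{theorem}

\begin{proof}
Sections \ref{s.prelim} and \ref{s.hol} do not use the dimension. In Section \ref{s.proof}, take $Q=[0,1]^n$ and make two changes.

First, measure $\nu$ in the norm dual to the Sobolev space $H^n(\mathbb P(\R^n))$, scaled so that probabilities lie in the unit ball. This is a Hilbert norm. It induces the weak$^*$ topology on probabilities, because $H^n$ embeds compactly and densely in $C^0$. Linear maps with $\norm{A}\norm{A^{-1}}$ bounded act with uniformly bounded Lipschitz constants, by the chain rule.

Second, with indices modulo $n$, let $Y=\sum_j\big((\partial_{j+1}u_j)e_j-(\partial_ju_j)e_{j+1}\big)$. Here the $u_j$ have disjoint supports in the interior of $Q$, and $u_j=(t_{j+1}-v^j_{j+1})^2/2$ near some point $v^j$. Then $D\psi^\varepsilon(v^j)$ is the shear $\xi\mapsto\xi+\varepsilon\xi_{j+1}e_j$, whose invariant probabilities are carried by $\{\xi_{j+1}=0\}$. These $n$ projective hyperplanes have no common point, so $G>0$ as before.
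\end{proof}

\subsection{Hyperbolic homeomorphisms}
Let $\sigma$ be a hyperbolic homeomorphism, with contraction rate $\lambda$, of a compact metric space $\Sigma$ without isolated points. Let $\tmu$ be a fully supported invariant probability with local product structure; see \cite[Section 2.3]{OP} for the definitions. Fix $0<\alpha\leq\min\{r-1,1\}$. Consider the maps $f(x,t)=(\sigma(x),f_x(t))$ of $\Sigma\times S$, where the $f_x$ are area preserving $C^r$ diffeomorphisms such that, for some constant $R$,
\[
\norm{f_x}_{C^{1+\alpha}}\leq R,\qquad d_{C^1}(f_x,f_y)\leq R\,d(x,y)^\alpha .
\]
Assume also that $\Lambda^2\lambda^{\alpha^2}<1$, where $\Lambda=\sup_{x,t}\norm{Df_x(t)^{\pm1}}$. Give this space the distance $\sup_xd_{C^1}(f_x,g_x)$, and define $L$ using the product of $\tmu$ and area.

\begin{theorem}
There is a dense set of $g$ in this space such that $L(g_j)>0$ for all large $j$, whenever $g_j\to g$ and the $g_j$ have a common constant $R$.
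\end{theorem}

\begin{proof}
Define holonomies by \eqref{e.hol} with $\iota=\id$. Consecutive terms of the first sequence differ by $O(\Lambda^n\lambda^{\alpha n}d(x,y)^\alpha)$. So $h$ exists, preserves area, and moves points by $O(d(x,y)^\alpha)$. Let $W^{ss}(z)$ be the set of images of $z$ under these maps. Then $d(z_n,w_n)=O(\lambda^{\alpha n})$, so consecutive terms of the second sequence differ by $O(\Lambda^{2n}\lambda^{\alpha^2n})$. The same estimates hold in backward time, and they are locally uniform for fixed $R$. This replaces Lemma \ref{l.hol}. Facts (F1) and (F2) are part of the hypotheses, and (F3) follows from full support and the closing lemma. The rest of the proof is unchanged, with Lipschitz functions $\beta_i$.
\end{proof}

This is a version of \cite[Theorem B]{OP}. Our perturbation may increase $R$, so we do not claim density among the maps with a prescribed H\"older constant.

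\subsection{Questions}
The number of loops grows as $\varepsilon\to0$, and the perturbations are small only in $C^1$. For these reasons the argument does not apply to random products with a fixed number of generators, and it does not give $C^r$-density. Can the convexity argument be run with a bounded number of loops?

\end{document}
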